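\documentclass[conference,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lgc}[1]{\ensuremath{\textup{\textsf{#1}}}}
\newcommand{\LRECeq}{\ensuremath{\lgc{LREC}_{=}}}
\newcommand{\FOC}{\lgc{FO+C}}
\newcommand{\FPC}{\lgc{FP+C}}
\newcommand{\LOGSPACE}{\lgc{LOGSPACE}}
\newcommand{\Ck}[1]{\ensuremath{\lgc{C}_k^{#1}}}
\newcommand{\Olog}{\mathcal{O}(\log n)}
\newcommand{\dagle}{\trianglelefteq}
\newcommand{\dagsle}{\vartriangleleft}
\newcommand{\deff}{\coloneqq}
\renewcommand{\phi}{\varphi}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\angles{\langle}{\rangle}

\begin{document}
\title{Simulating Logspace-Recursion\\ One Layer of Paths at a Time}
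\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
The logic \LRECeq{} adds to first-order logic with counting a recursion
operator that can be evaluated in logarithmic space. Van Bergerem, Grohe,
Kiefer, and Oeljeklaus (LICS 2023) proved that its formulae can be simulated in
counting logic with a constant number of variables and logarithmic quantifier
depth. We give a short, self-contained proof that involves no balancing of the
computation. Horton--Strahler pruning splits the recursion into logarithmically
many layers of paths, and once reachability is known, a parity count evaluates
a whole layer. The argument is uniform in the size of the structure. It
therefore also shows that \LRECeq{} is contained in fixed-point logic with
counting with logarithmically many iterations, which answers a question of the
same authors.
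\end{abstract}

\section{Introduction}
\label{sec:introduction}

Since Fagin's characterisation of \lgc{NP} \cite{fagin}, descriptive complexity
theory has sought logics that express exactly the problems in a given
complexity class. For \LOGSPACE, deterministic transitive closure logic does so
in the presence of a linear order \cite{immerman}. Without an order, it fails
on trees, even when it is allowed to count \cite{etessami}. This led Grohe,
Gru\ss ien, Hernich, and Laubner \cite{gghl} to the logic \LRECeq, in which
recursive calls are paid for from a polynomially bounded resource. The logic
captures \LOGSPACE{} on trees and on interval graphs \cite{gghl}, as well as on
chordal claw-free graphs \cite{grussien}. It is strictly weaker than
fixed-point logic with counting, \FPC{} \cite{dawar}.

A recursion in \LRECeq{} can have polynomial depth, so its direct translation
into \FPC{} takes polynomially many iterations. Whether fewer suffice matters
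for graph isomorphism testing. Iterations turn into quantifier depth in the
finite-variable counting logics \Ck{}, and quantifier depth corresponds to
rounds of the Weisfeiler--Leman algorithm \cite{cfi}. If a constant dimension
and logarithmically many rounds identify all graphs in a class, then
isomorphism on the class is in $\lgc{TC}^1$. Examples are the graphs of bounded
treewidth \cite{verbitsky} and the planar graphs \cite{planar}.

Van Bergerem, Grohe, Kiefer, and Oeljeklaus \cite{bgko} showed that logarithmic
quantifier depth suffices for all of \LRECeq, and they used this to add
interval graphs and chordal claw-free graphs to the list. Their proof, the only
earlier one that we know of, balances the directed acyclic graph (DAG) of
recursive calls. They put weights on its nodes and prove two separator lemmas,
one for sub-DAGs and one for sub-DAGs with a hole. From these they obtain a
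decomposition of logarithmic height with two types of nodes, which they follow
with two mutually recursive families of formulae that guess the separators and
the information passed through the holes.

\paragraph*{Our results}
We give a simpler proof of their main theorem.

\begin{theorem}[\cite{bgko}]\label{thm:main}
Let $\tau$ be a vocabulary and let $\phi(\bar x,\bar\kappa)$ be an
$\LRECeq[\tau]$-formula with domain variables $\bar x$ and number variables
$\bar\kappa$. There is a $k\in\N$ with the following property. For all $n\ge1$
and $\bar m\in[0,n]^{\abs{\bar\kappa}}$, there is a \Ck{\Olog}-formula
$\psi_{\bar m}(\bar x)$ such that
\[
  \A\models\phi(\bar v,\bar m)\iff\A\models\psi_{\bar m}(\bar v)
\]
whenever $\A$ is a $\tau$-structure with $\abs\A\le n$,
$\bar v\in V(\A)^{\abs{\bar x}}$, and
$\bar m\in[0,\abs\A]^{\abs{\bar\kappa}}$.
\end{theorem}

We evaluate the DAG of recursive calls as it stands, from the bottom up. In
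each round, we evaluate every node whose unevaluated descendants form a single
path. Logarithmically many rounds suffice, because a node that survives $t$
rounds is the start of at least $2^t$ paths, and the resource permits only
polynomially many. Along a path, each value is an affine function modulo $2$ of
the next, so the value at the top is the parity of a set of nodes. Given the
reachability relation of the DAG, one fixed \FOC-formula thus performs a whole
round. Reachability is computed once, before the first round, so its
logarithmic cost is added to the number of rounds rather than multiplied by it.

As the same formula is iterated on structures of every size, we obtain a
stronger statement at no extra cost. It answers the question on uniformity in
the conclusion of \cite{bgko}, and Theorem~\ref{thm:main} follows from it by
unrolling the iterations.

\begin{theorem}\label{thm:uniform}
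Every \LRECeq-formula is equivalent to an \FPC-formula whose fixed points can
be computed one after another, with $\Olog$ iterations in total on structures
of order $n$.
\end{theorem}

Several ingredients of the proof are known. The rounds are the pruning steps
that define the Horton--Strahler number, whose logarithmic bound is classical
(see \cite{esparza,ganardi}). Composing unary functions along paths goes back
to parallel expression evaluation and tree contraction \cite{brent,miller}. The
closest use of the pruning that we know of is by Gianinazzi and Hoefler
\cite{gianinazzi}, who run a dynamic program on a tree layer by layer. They
solve a new reachability problem in each layer, at the price of a second
logarithmic factor. The polynomial bound on the number of recursive calls
underlies both \cite{gghl} and \cite{bgko}; we prove it by a short averaging
argument. Repeated squaring, counting equivalence classes by their sizes, and
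unrolling fixed points into \Ck{} are standard (see \cite{ebbinghaus,otto}). We
include proofs of all of these facts in the form in which we use them.

\section{Preliminaries}
\label{sec:preliminaries}

We write $[i,j]\deff\{i,\dots,j\}$ and $[j]\deff[1,j]$. Logarithms are binary,
and $\Olog$ stands for a bound $c\log(n+1)$, where $c$ depends only on the
formula or query under consideration.

\subsection{Structures}

Structures are finite, non-empty, and relational. A structure $\A$ has domain
$V(\A)$ and order $\abs\A\deff\abs{V(\A)}$. \emph{Domain variables} range over
$V(\A)$, and \emph{number variables} range over $[0,\abs\A]$. For a tuple
$\bar u$ of variables of either sort, $\A^{\bar u}$ is the set of its possible
values. A tuple $\bar m$ of numbers represents the integer
$\angles{\bar m}\deff\sum_j m_j(\abs\A+1)^{j-1}$. A \emph{query} of type
$\bar u$ assigns a subset of $\A^{\bar u}$ to every $\tau$-structure $\A$.

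\subsection{Graphs}

Graphs are directed and may have loops. The sets of out-neighbours and
in-neighbours of $v$ are $N^+(v)$ and $N^-(v)$, and
$\deg^-(v)\deff\abs{N^-(v)}$. Paths may have length $0$. In a DAG, $p\dagle q$
means that there is a path from $p$ to $q$, and $p\dagsle q$ means that, in
addition, $p\ne q$.

\subsection{Logics}

The logic \Ck{} is first-order logic with the domain variables $x_1,\dots,x_k$,
the atoms $\top$ and $\bot$, and the quantifiers $\exists^{\ge j}$ and
$\exists^{=j}$ for all $j\in\N$. Its formulae of quantifier depth at most $d$
form \Ck{d}. As in \cite{bgko}, the length of formulae is not restricted.

The logic \FOC{} is first-order logic over both sorts, with the order on the
numbers and with formulae $\#\bar u\,\chi=\bar\kappa$, which say that exactly
$\angles{\bar\kappa}$ values of $\bar u$ satisfy $\chi$. We denote polynomially
bounded integers by single letters, although they are represented by tuples of
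fixed length. \FOC{} can compare such integers, and hence add $1$. It can
multiply them, since $js$ is the number of pairs $(j',s')$ with $0\le j'<j$ and
$0\le s'<s$. Consequently, it defines parity and the relation
$j=\floor{(i-1)/d}$, which says $jd<i\le(j+1)d$.

We turn to \LRECeq. For a graph $G$ with a label $C(v)\subseteq\N$ at every
vertex, the set $X(G,C)\subseteq V(G)\times\N_{>0}$ is defined by recursion on
the \emph{resource} $i\geq 1$:
\begin{equation}\label{eq:lrec}
  (v,i)\in X(G,C)\iff
  \abs*{\left\{w\in N^+(v)\;\middle|\;
  \left(w,\floor*{\frac{i-1}{\deg^-(w)}}\right)\in X(G,C)\right\}}\in C(v).
\end{equation}
The logic \LRECeq{} has the formation rules of \FOC{} and one further rule,
which forms
\begin{equation}\label{eq:operator}
  [\lgc{lrec}_{\bar y_1,\bar y_2,\bar\iota}\;\phi_=,\phi_E,\phi_C]
  (\bar x,\bar\kappa)
\end{equation}
from formulae $\phi_=(\bar y_1,\bar y_2)$, $\phi_E(\bar y_1,\bar y_2)$, and
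$\phi_C(\bar y_1,\bar\iota)$. Here, $\bar x,\bar y_1,\bar y_2$ have the same
sorts position by position, and $\bar\iota,\bar\kappa$ are non-empty tuples of
number variables. The three formulae may have further free variables, the
\emph{parameters}. Given $\A$ and values for the parameters, let $\sim$ be the
equivalence relation on $\A^{\bar y_1}$ generated by $\phi_=$. The graph $G$
has the $\sim$-classes as its vertices. It has an edge from $v$ to $w$ if
$\phi_E(\bar a,\bar b)$ holds for some $\bar a\in v$ and $\bar b\in w$. The
label $C(v)$ consists of all $\angles{\bar m}$ such that
$\phi_C(\bar a,\bar m)$ holds for some $\bar a\in v$. Formula
\eqref{eq:operator} says that
$(\bar x/_{\sim},\angles{\bar\kappa})\in X(G,C)$. This is the definition of
\cite{gghl} (see also \cite{dawar}). It includes the version in \cite{bgko},
where $\bar x,\bar y_1,\bar y_2$ consist of domain variables.

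Finally, we make precise the fragment of \FPC{} in Theorem~\ref{thm:uniform}.
We call a query \emph{shallow} if it is obtained by finitely many applications
of the following two rules. In both, $\theta(\bar u)$ is an \FOC-formula that
may use previously obtained queries as relation symbols.
\begin{enumerate}
\item[(R1)] The query defined by $\theta$ is shallow.
\item[(R2)] Suppose that $\theta$ also uses a relation symbol $S$ of type
  $\bar u$. Let $S_0\deff\varnothing$ and
  \[
    S_{t+1}\deff S_t\cup
    \{\bar a\in\A^{\bar u}\mid(\A,S_t)\models\theta(\bar a)\}.
  \]
  If this sequence is stationary after $\Olog$ steps on all structures of order
  $n$, then its limit is shallow.
\end{enumerate}
Since (R2) is the inflationary fixed-point operator, every shallow query is
defined by an \FPC-formula as described in Theorem~\ref{thm:uniform}.
Parameters need no separate rule. They are additional coordinates of $S$, which
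$\theta$ passes on unchanged, so that the iteration runs for all their values
in parallel.

\section{The Layered Decompositions}
\label{sec:decomposition}

This section contains the combinatorial part of the proof. Fix a graph $G$ with
labels $C$ and a bound $L\ge1$ on the resource. Let $H$ be the graph on
$V(G)\times[L]$ with an edge from $(v,i)$ to $(w,j)$ whenever $w\in N^+(v)$ and
$j=\floor{(i-1)/\deg^-(w)}$. The resource decreases along edges, so $H$ is a
DAG. Put $X\deff X(G,C)\cap V(H)$, and give the node $(v,i)$ the label $C(v)$.
Since pairs with resource $0$ are never in $X(G,C)$, recursion \eqref{eq:lrec}
becomes
\begin{equation}\label{eq:circuit}
  p\in X\iff\abs{N_H^+(p)\cap X}\in C(p)\qquad\text{for all }p\in V(H).
\end{equation}

\begin{lemma}\label{lem:paths}
At most $\abs G\cdot L^2$ paths start in any given node of $H$.
\end{lemma}

\begin{IEEEproof}
Fix the start node. For $w\in V(G)$, consider the paths of length $\ell$ whose
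last node has first component $w$, and let $R_\ell(w)$ be the sum of their
final resources. Then $R_0(w)\le L$. If $w$ has no in-neighbours, then
$R_{\ell+1}(w)=0$. Otherwise, a step to $w$ divides the resource by at least
$\deg^-(w)$, and so
\[
  R_{\ell+1}(w)\le\frac{1}{\deg^-(w)}\sum_{u\in N_G^-(w)}R_\ell(u).
\]
The right-hand side is an average, so induction gives $R_\ell(w)\le L$ for all
$\ell$ and $w$. Every path contributes at least $1$ to its sum. Hence there are
at most $\abs G\cdot L$ paths of each length, and all lengths lie in $[0,L-1]$.
\end{IEEEproof}

We now define the sets $U_t$ of nodes that are unevaluated after $t$ rounds:
\[
  U_0\deff V(H),\qquad
  U_{t+1}\deff\{p\mid\text{there is a $q$ with $p\dagle q$ and
  $\abs{N_H^+(q)\cap U_t}\ge2$}\}.
\]
Each $U_t$ is closed under ancestors, that is, $p\dagle q$ and $q\in U_t$ imply
$p\in U_t$. It follows that $U_{t+1}\subseteq U_t$. We call the differences
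$U_t\setminus U_{t+1}$ the \emph{layers} of $H$.

\begin{lemma}\label{lem:layers}
If $t>\log(\abs G\cdot L^2)$, then $U_t=\varnothing$.
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:paths}, it suffices to show that at least $2^t$ paths start
in every $p\in U_t$. This is clear for $t=0$. If $p\in U_{t+1}$, fix a path
from $p$ to a node with two out-neighbours in $U_t$. By induction, it can be
continued in at least $2^t$ ways through each of the two.
\end{IEEEproof}

Next, we evaluate the layer $U_t\setminus U_{t+1}$ from the values outside
$U_t$. For a node $q$, let
\[
  c(q)\deff\abs{N_H^+(q)\cap(X\setminus U_t)}.
\]
Let $a(q)\in\{0,1\}$ be the truth value of $c(q)\in C(q)$, and let
$b(q)\in\{0,1\}$ be that of $c(q)+1\in C(q)$.

\begin{lemma}\label{lem:parity}
A node $p\in U_t\setminus U_{t+1}$ belongs to $X$ if and only if the set
\[
  W(p)\deff\{q\in U_t\mid p\dagle q,\ a(q)=1,\text{ and }
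  a(q')\ne b(q')\text{ for all $q'$ with }p\dagle q'\dagsle q\}
\]
has an odd number of elements.
\end{lemma}

\begin{IEEEproof}
As $p\notin U_{t+1}$, every node reachable from $p$ has at most one
out-neighbour in $U_t$. Thus there is a unique maximal path
$p=q_0,q_1,\dots,q_m$ inside $U_t$. Since $U_t$ is closed under ancestors,
every path from $p$ to a node of $U_t$ is an initial segment of it. So
$W(p)\subseteq\{q_0,\dots,q_m\}$, and the nodes $q'$ with
$p\dagle q'\dagsle q_j$ are exactly $q_0,\dots,q_{j-1}$.

Let $\xi_j\in\{0,1\}$ be the truth value of $q_j\in X$, and put
$\xi_{m+1}\deff0$. The node $q_j$ has exactly $c(q_j)+\xi_{j+1}$ out-neighbours
in $X$. By \eqref{eq:circuit}, $\xi_j$ equals $a(q_j)$ if $\xi_{j+1}=0$, and it
equals $b(q_j)$ if $\xi_{j+1}=1$. In other words,
\[
  \xi_j\equiv a(q_j)+\bigl(a(q_j)+b(q_j)\bigr)\,\xi_{j+1}\pmod 2 .
\]
Substituting these congruences into one another yields
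\[
  \xi_0\equiv\sum_{j=0}^{m}a(q_j)\prod_{h<j}\bigl(a(q_h)+b(q_h)\bigr)\pmod 2 ,
\]
and the $j$th summand is odd precisely if $q_j\in W(p)$.
\end{IEEEproof}

\section{From \texorpdfstring{\LRECeq{} to \Ck{\Olog}}{LREC= to Counting Logic}}
\label{sec:translation}

It remains to write the procedure down in the logic. We begin with two standard
facts. A relation on equivalence classes of tuples is identified with the
corresponding relation on their members.

\begin{lemma}\label{lem:quotient}
Let $\sim$ be a shallow equivalence relation on $\A^{\bar y}$. In (R1) and
(R2), we may use formulae that quantify over and count $\sim$-classes, or pairs
of a class and a polynomially bounded integer.
\end{lemma}

\begin{IEEEproof}
Quantify over representatives, and replace equality of classes by $\sim$. To
count the classes in a definable union of classes $P$, let $P_s$ be the set of
tuples in $P$ whose class has size $s$. This set consists of $\abs{P_s}/s$
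classes. Hence the number of classes in $P$ is
\[
  \abs*{\{(s,j)\mid s,j\ge1\text{ and }js\le\abs{P_s}\}},
\]
which \FOC{} can express. Pairs of a class and an integer are themselves the
classes of a shallow equivalence relation, so the same formula counts them.
\end{IEEEproof}

\begin{lemma}\label{lem:reach}
The reflexive transitive closure of a shallow binary relation $E$ on tuples, or
on classes as in Lemma~\ref{lem:quotient}, is shallow.
\end{lemma}

\begin{IEEEproof}
Apply (R2) to $p=q\lor E(p,q)\lor\exists r\,(S(p,r)\land S(r,q))$. Stage $t+1$
consists of the pairs at distance at most $2^t$, and all finite distances are
polynomially bounded.
\end{IEEEproof}

We can now prove the uniform statement.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:uniform}]
We show by induction that every \LRECeq-formula defines a shallow query. Rule
(R1) covers the formation rules of \FOC. So consider a formula of the form
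\eqref{eq:operator} in which $\phi_=$, $\phi_E$, and $\phi_C$ define shallow
queries. All relations below carry the parameters as additional coordinates,
which we suppress.

Let $\A$ have order $n$. Let $\sim$, $G$, and $C$ be as in the semantics of
\eqref{eq:operator}, and let $H$ be the DAG from
Section~\ref{sec:decomposition} for $L\deff(n+1)^{\abs{\bar\kappa}}-1$. The
relation $\sim$ is shallow by Lemma~\ref{lem:reach}, applied to the symmetric
closure of $\phi_=$. By Lemma~\ref{lem:quotient}, so are the edges, labels, and
in-degrees of $G$, and hence the edge relation $E_H$ of $H$. A second
application of Lemma~\ref{lem:reach} shows that the reachability relation
$\dagle$ of $H$ is shallow.

We use (R2) to compute the relations
\begin{equation}\label{eq:stages}
  S_t=\{(p,1)\mid p\in X\setminus U_t\}\cup
      \{(p,0)\mid p\in V(H)\setminus(X\cup U_t)\}.
\end{equation}
With $p,q,q'$ ranging over the nodes of $H$, define
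\begin{align*}
  U(q)&\deff\neg S(q,0)\land\neg S(q,1),\\
  c(q)&\deff\#q'\,\bigl(E_H(q,q')\land S(q',1)\bigr),\\
  a(q)&\deff\bigl(c(q)\in C(q)\bigr),\qquad
  b(q)\deff\bigl(c(q)+1\in C(q)\bigr),\\
  \lgc{layer}(p)&\deff U(p)\land\forall q\,\Bigl(p\dagle q\to
     \#q'\,\bigl(E_H(q,q')\land U(q')\bigr)\le1\Bigr),\\
  W(p,q)&\deff U(q)\land p\dagle q\land a(q)\land
     \forall q'\,\Bigl(p\dagle q'\dagsle q\to
     \neg\bigl(a(q')\leftrightarrow b(q')\bigr)\Bigr),\\
  \theta(p,e)&\deff\lgc{layer}(p)\land
     e=\bigl(\#q\;W(p,q)\bigr)\bmod 2 .
\end{align*}
Equation \eqref{eq:stages} holds for $t=0$, as both sides are empty. If it
holds for $t$ and $S$ is interpreted by $S_t$, then $U$ defines $U_t$ and
$\lgc{layer}$ defines $U_t\setminus U_{t+1}$. By Lemma~\ref{lem:parity},
$\theta$ adds exactly the nodes of this layer, each with its correct value. So
\eqref{eq:stages} holds for $t+1$.

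We have $\abs G\le(n+1)^{\abs{\bar y_1}}$. By Lemma~\ref{lem:layers}, the
iteration is therefore stationary after at most
$(\abs{\bar y_1}+2\abs{\bar\kappa})\log(n+1)+1$ steps, and its limit $S_\infty$
is shallow. Formula \eqref{eq:operator} holds if and only if
$\angles{\bar\kappa}>0$ and
$\bigl((\bar x/_{\sim},\angles{\bar\kappa}),1\bigr)\in S_\infty$, so (R1)
completes the induction.
\end{IEEEproof}

The main theorem follows by the usual unrolling of fixed points.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We have just seen that $\phi$ defines a shallow query. Its construction
involves finitely many \FOC-formulae. Choose $k$ such that all their domain
variables are among $x_1,\dots,x_k$. We first consider structures of order
exactly $n$. Say that a query \emph{has depth $d$} if, for every choice of
values for its number coordinates, the remaining relation is defined on these
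structures by a \Ck{d}-formula.

We claim the following for each formula $\theta$ in the construction: if the
queries used in $\theta$ have depth $d$, then the query defined by $\theta$ has
depth $d+c_\theta$, where $c_\theta$ depends only on $\theta$. The proof is by
induction on the subformulae of $\theta$.
\begin{itemize}
\item Atoms over $\tau$ and equalities of domain variables are kept, and atoms
  on numbers become $\top$ or $\bot$. For an atom that refers to a query, we
  insert the defining formula and substitute the arguments for its free
  variables. This needs no new variables. Indeed, a quantified subformula has
  at most $k-1$ free variables, so one of $x_1,\dots,x_k$ differs from all
  their substitutes and can serve as the bound variable.
\item Boolean connectives do not increase the depth.
\item For quantifiers and counting, it suffices to express $\#\bar u\,\chi=j$
  for each constant $j$ with at most $\abs{\bar u}$ more levels of quantifiers
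  than $\chi$ needs. For empty $\bar u$, this is $\chi$, $\neg\chi$, or $\bot$.
  Now let $\bar u=u\bar u'$. If $u$ is a domain variable, the count is
  determined by the truth values of the formulae
  $\exists^{=h}u\,(\#\bar u'\chi=j')$, where $0\le h\le n$ and
  $0\le j'\le(n+1)^{\abs{\bar u'}}$. If $u$ is a number variable, it is
  determined by those of the formulae $\#\bar u'\chi=j'$ with $u$ set to $h$.
  In both cases, $\#\bar u\,\chi=j$ is a finite Boolean combination of these
  formulae, and induction on $\abs{\bar u}$ applies.
\end{itemize}

By the claim, an application of (R1) increases the depth by a constant. In an
application of (R2) to queries of depth $d$, the stage $S_t$ has depth
$d+tc_\theta$, so the depth increases by $\Olog$. The number of applications is
fixed. Hence, for all $\bar m\in[0,n]^{\abs{\bar\kappa}}$, there is a
\Ck{\Olog}-formula $\psi^n_{\bar m}(\bar x)$ equivalent to
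$\phi(\bar x,\bar m)$ on structures of order $n$. To cover all orders up to
$n$, let
\[
  \psi_{\bar m}(\bar x)\deff\bigvee_{n'}
  \Bigl(\exists^{=n'}x_1\,(x_1=x_1)\land\psi^{n'}_{\bar m}(\bar x)\Bigr),
\]
where $n'$ ranges over those elements of $[n]$ that are at least as large as
every entry of $\bar m$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

An \LRECeq-operator can be evaluated by two reachability computations followed
by logarithmically many parity counts. This proves the simulation theorem of
\cite{bgko} together with its uniform version.

The particular way in which the resource is divided was needed only to bound
the number of paths in Lemma~\ref{lem:paths}. The same evaluation therefore
works for recursion \eqref{eq:circuit} on any shallow labelled DAG with
polynomially many paths. Moreover, Lemma~\ref{lem:reach} covers directed
reachability, so both theorems remain true if a transitive closure operator is
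added to \LRECeq. It would be interesting to know whether evaluation by layers
also shortens other proofs of logarithmic bounds for the Weisfeiler--Leman
algorithm, such as the one for planar graphs \cite{planar}.

\end{document}
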